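\documentclass[11pt, a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,esvect}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ro}{\vv{r}}
\newcommand{\rd}{\overleftrightarrow{r}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Ramsey numbers of sparse digraphs in any number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $q$-color oriented Ramsey number of an acyclic digraph $H$ is the least $N$ for which every $q$-edge-colored tournament on $N$ vertices has a monochromatic copy of $H$. The directed form of the Burr--Erd\H{o}s problem asks how large this number can be when $H$ is sparse. We prove that for all fixed $q\ge1$ and $d\ge3$, its maximum over $d$-degenerate acyclic digraphs on $n$ vertices is
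\[
2^{(\log n)^{q+1-o(1)}}.
\]
For $q\ge2$, the exponent of $\log n$ was previously only known to lie between $q$ and $2q$. If the tournament is replaced by a complete digraph, we show that the exponent becomes $\lfloor q/2\rfloor+1$.

We also construct acyclic digraphs of maximum degree $\Delta$ whose one-color oriented Ramsey number is $n^{\Omega(\Delta)}$. This improves the bound $n^{\Delta^{2/3-o(1)}}$ of Fox, He and Wigderson.
\end{abstract}

\section{Introduction}
\subsection{Background}
A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. Burr and Erd\H{o}s \cite{BE} conjectured that for fixed $d$, such graphs have Ramsey numbers linear in their order. Chv\'atal, R\"odl, Szemer\'edi and Trotter \cite{CRST} confirmed this for graphs of bounded maximum degree, and Lee \cite{Lee} proved the full conjecture. The constants in these two theorems were recently improved by Dragani\'c and Sudakov \cite{DS} and by Chen and Lin \cite{CL}, respectively.

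For digraphs, even the type of growth has been unclear. Given an acyclic digraph $H$, its \emph{$q$-color oriented Ramsey number} $\ro_q(H)$ is the least $N$ such that every tournament on $N$ vertices, with its edges colored in $q$ colors, contains a monochromatic copy of $H$. Buci\'c, Letzter and Sudakov \cite{BLS} proved that $n$-vertex oriented trees satisfy $\ro_q(H)=O_q(n^q)$, which is tight for the directed path. They asked whether $\ro_1(H)$ is linear whenever $H$ has bounded degree. Fox, He and Wigderson \cite{FHW} showed that it is not. Brada\v{c}, Morawski, Sudakov and Wigderson \cite{BMSW2} then recovered a linear bound for bounded-degree digraphs whose vertices can be arranged in layers with all edges going a bounded number of layers forward.

Here we ask what happens when sparsity is the only assumption. Let $\ro_q(n,d)$ be the maximum of $\ro_q(H)$ over all $d$-degenerate acyclic digraphs $H$ on $n$ vertices. For one color, this function is fairly well understood. A theorem of Conlon, Fox, Lee and Sudakov \cite{CFLS} on ordered graphs implies $\ro_1(n,d)\le 2^{O_d(\log^2n)}$. Aboulker et al.\ \cite{A} asked for a polynomial bound, and this was ruled out in \cite{BMSW1}, where it is shown that $\ro_1(n,3)\ge2^{\Omega(\log^2n/\log\log n)}$.

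For $q\ge2$, the known bounds are much further apart. Fox, He and Wigderson \cite{FHW} proved that for digraphs of bounded degree, the largest value of $\log\ro_q(H)$ lies between $(\log n)^{2-o(1)}$ and $O((\log n)^{2^{2q-1}})$. Both exponents were improved in 2026 through work on ordered graphs. Li \cite{Li} found digraphs of maximum degree $3$ with $\log\ro_q(H)\ge(\log n)^{q-o(1)}$. Balko and Grinerov\'a \cite{BG} showed that $d$-degenerate ordered graphs have $q$-color ordered Ramsey number $2^{O_{q,d}((\log n)^q)}$. A $q$-colored tournament with ordered vertices can be viewed as a $2q$-colored ordered clique, by recording the color and the direction of each edge. Their theorem therefore gives $\log \ro_q(n,d)=O_{q,d}((\log n)^{2q})$.

\subsection{Degenerate digraphs}
Our main result determines the exponent for every number of colors. For $q\ge2$, it is neither of the two values above.

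\begin{theorem}\label{thm:main}
For all $q\ge1$ and $d\ge3$ there are $c,C>0$ such that, for all sufficiently large $n$,
\[
c\,\frac{(\log n)^{q+1}}{(\log\log n)^q}\;\le\;\log\ro_q(n,d)\;\le\;C(\log n)^{q+1}.
\]
\end{theorem}

Thus the orientation costs exactly as much as one extra color does in the ordered problem. Both bounds are new for every $q\ge2$.

There is a second standard Ramsey number for digraphs, introduced by Bermond \cite{Ber}. The \emph{directed Ramsey number} $\rd_q(H)$ is defined like $\ro_q(H)$, except that the host is the complete digraph, which has edges in both directions between every two vertices. Define $\rd_q(n,d)$ accordingly. For trees, this change of host is worth one color, as the bound becomes $O_q(n^{q-1})$ \cite{BLS}. For degenerate digraphs it turns out to be worth half of the colors.

\begin{theorem}\label{thm:directed}
For all $q\ge2$ and $d\ge3$ there are $c,C>0$ such that, with $k=\lfloor q/2\rfloor$ and for all sufficiently large $n$,
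\[
c\,\frac{(\log n)^{k+1}}{(\log\log n)^k}\;\le\;\log\rd_q(n,d)\;\le\;C(\log n)^{k+1}.
\]
\end{theorem}

The two upper bounds come from a more precise statement. The \emph{height} of an acyclic digraph is the largest number of vertices on a directed path.

\begin{theorem}\label{thm:height}
For all $q,d\ge1$ there is $C>0$ such that every $d$-degenerate acyclic digraph $H$ with $n$ vertices, maximum degree $\Delta$ and height $h\ge2$ satisfies
\[
\ro_q(H)\le(\Delta h)^{C(\log h)^q}n
\qquad\text{and}\qquad
\rd_q(H)\le(\Delta h)^{C(\log h)^{\lfloor q/2\rfloor}}n .
\]
\end{theorem}

For one color, a bound of this form was proved in \cite{FHW}.

\subsection{Digraphs of bounded degree}
Theorem \ref{thm:height} and Li's construction place the exponent for bounded-degree digraphs between $q$ and $q+1$. We do not close this last gap. In particular, we do not answer the question from \cite{FHW,BMSW2} of whether $\ro_1(H)$ is polynomial for such digraphs. We do show that the degree of any such polynomial must grow at least linearly with the maximum degree.

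\begin{theorem}\label{thm:degree}
If $\Delta$ is sufficiently large and $n$ is sufficiently large in terms of $\Delta$, then there is an acyclic digraph $H$ with $n$ vertices and maximum degree at most $\Delta$ such that $\ro_1(H)\ge n^{\Delta/250}$.
\end{theorem}

The previous bound was $n^{\Omega(\Delta^{2/3}/\log^{5/3}\Delta)}$ \cite{FHW}, and its authors remarked that the power $2/3$ appears to be the limit of their method.

\medskip
Section \ref{sec:upper} contains the proof of Theorem \ref{thm:height}. In Section \ref{sec:lower} we give the construction that completes Theorems \ref{thm:main} and \ref{thm:directed}, and in Section \ref{sec:degree} we prove Theorem \ref{thm:degree}. Section \ref{sec:conclusion} lists some open problems. None of the proofs depends on an outside result.

\paragraph{Notation:} Degrees and degeneracy refer to the underlying undirected graph, and $\log$ is to base $2$. We write $x\to y$ for an edge from $x$ to $y$, and $TT_t$ for the transitive tournament on $t$ vertices. A \emph{homomorphism} is a map on vertices that sends edges to edges, and an \emph{embedding} is an injective homomorphism. For a tournament $R$, the \emph{lexicographic power} $R^L$ is the tournament whose vertices are the words of length $L$ over $V(R)$, with $x\to y$ if $x_i\to y_i$ at the first position $i$ where $x$ and $y$ differ.

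\section{Upper bound}\label{sec:upper}
\subsection{Proof outline}
The edges between two disjoint sets $A$ and $B$ fall into $2q$ classes, according to their color and direction. Assuming that there is no monochromatic $H$, we remove these classes one at a time. That is, we find large pairs $(A,B)$ on which more and more classes are almost absent. This cannot continue until all classes are gone, which bounds the size of the host.

Each removal has two stages. We first combine the pairs found so far into a sequence of $m$ sets, any two of which almost miss the same classes. We then try to embed $H$ greedily into these sets, and the failure gives a pair that almost misses one more class. This scheme goes back to Erd\H{o}s and Hajnal \cite{EH} and to Graham, R\"odl and Ruci\'nski \cite{GRR}. It was adapted to ordered graphs and digraphs in \cite{CFLS,FHW}, and our first two lemmas are versions of standard tools from these papers.

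A removal multiplies the exponent in the size of our pairs by about $\log m$. To remove a prescribed class, we must place $H$ so that all its edges point the same way along the sequence. This needs $m=h$ sets, and doing it for all but one of the classes leads to the exponent $2q$.

The saving comes from not prescribing the class. If we place $H$ according to a proper coloring, then $m=d+1$ sets suffice. The failed embedding still removes one of the two classes of the color we tried, although we cannot choose which. So the first class of every color can be removed at constant cost, and only $q$ expensive removals remain.

\subsection{Preliminaries}
Throughout this section, $H$ is as in Theorem \ref{thm:height}, and $K$ is a $q$-edge-colored tournament or complete digraph with no monochromatic copy of $H$.

Let $\Sigma=[q]\times\{+,-\}$. For disjoint $A,B\subseteq V(K)$, the class $(i,+)$ consists of the edges of color $i$ from $A$ to $B$, and the class $(i,-)$ consists of those from $B$ to $A$. For $S\subseteq\Sigma$, let $e_S(A,B)$ be the number of edges whose class is in $S$, and let $d_S(A,B)=e_S(A,B)/(|A||B|)$.

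\begin{lemma}\label{lem:greedy}
Let $i\in[q]$ and $0<\eta\le1$. For each $v\in V(H)$, let $W_v\subseteq V(K)$ have size at least $2n\eta^{-d}$, and suppose that adjacent vertices of $H$ have disjoint sets. Then there are an edge $u\to v$ of $H$ and sets $A\subseteq W_u$, $B\subseteq W_v$ such that
\[
|A|\ge\frac{\eta^d}{2\Delta}|W_u|,\qquad |B|\ge\frac{\eta^d}{2\Delta}|W_v|,\qquad d_{\{(i,+)\}}(A,B)\le\eta .
\]
\end{lemma}
\begin{proof}
Suppose not. We embed $H$ in color $i$, following an order in which each vertex has at most $d$ earlier neighbors. For an unembedded vertex $v$, let $C_v$ be the set of vertices of $W_v$ that are joined in color $i$, and in the required directions, to the images of all embedded neighbors of $v$. We maintain that $|C_v|\ge\eta^j|W_v|$, where $j\le d$ is the number of these neighbors.

Let $u$ be the next vertex. For each later neighbor $v$ of $u$, let $Z_v$ be the set of $x\in C_u$ that are joined in color $i$, and in the required direction, to fewer than $\eta|C_v|$ vertices of $C_v$. Then $|Z_v|<|C_u|/(2\Delta)$, since otherwise $Z_v$ and $C_v$, in the appropriate order, would satisfy the conclusion. Hence at least $|C_u|/2\ge n$ vertices of $C_u$ lie in no $Z_v$. One of them is unused, and mapping $u$ to it preserves the invariant. The process ends with a monochromatic copy of $H$, a contradiction.
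\end{proof}

\subsection{From pairs to sequences}
We will not always control which classes a pair misses, so we work with a family $\cP$ of possibilities. The next lemma finds a long sequence in which all pairs use the same member of $\cP$.

\begin{lemma}\label{lem:sequence}
Let $\cP$ be a nonempty family of subsets of $\Sigma$, let $0<\alpha\le1$, and let $\delta,N_0>0$. Suppose that every $X\subseteq V(K)$ with $|X|\ge N_0$ contains disjoint sets $A,B$ of size at least $\alpha|X|$ with $d_S(A,B)\le\delta$ for some $S\in\cP$.

Let $s\ge1$ be an integer and put $\beta=(\alpha/2)^{s|\cP|}$. Then for every $X\subseteq V(K)$ with $|X|\ge N_0/\beta$, there are $S\in\cP$ and disjoint sets $B_1,\dots,B_{2^s}\subseteq X$ of size at least $\beta|X|$ such that $d_S(B_a,B_b)\le2^{s+1}\delta$ for all $a<b$.
\end{lemma}
\begin{proof}
Call a sequence of disjoint sets an \emph{$S$-sequence} if it satisfies the last inequality. Let $f\colon\cP\to\{0,\dots,s\}$ have sum $\sigma$. We prove by induction on $\sigma$ that every $X$ with $|X|\ge N_0(\alpha/2)^{-\sigma}$ contains, for some $S\in\cP$, an $S$-sequence of $2^{f(S)}$ sets of size at least $(\alpha/2)^\sigma|X|$. The lemma is the case $f\equiv s$.

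If $f$ takes the value $0$, the single set $X$ suffices. Otherwise, take $A,B\subseteq X$ and $S\in\cP$ from the hypothesis. Let $f'$ be obtained from $f$ by decreasing $f(S)$ by one, and put $m=2^{f'(S)}$.

The set $A'$ of those $x\in A$ with $e_S(\{x\},B)\le2\delta|B|$ has size at least $|A|/2\ge(\alpha/2)|X|$. Apply the induction hypothesis to $A'$ and $f'$. If it gives an $S'$-sequence with $S'\ne S$, we are done. So assume that it gives an $S$-sequence $A_1,\dots,A_m$.

For each $a$ we have $e_S(A_a,B)\le2\delta|A_a||B|$. Hence at most $|B|/(2m)$ vertices $y\in B$ satisfy $e_S(A_a,\{y\})>4m\delta|A_a|$. Deleting these vertices for all $a$ leaves a set $B'$ of size at least $|B|/2$. Apply the induction hypothesis to $B'$ and $f'$. Again we are done unless it gives an $S$-sequence $A'_1,\dots,A'_m$. In that case $d_S(A_a,A'_b)\le4m\delta\le2^{s+1}\delta$ for all $a$ and $b$, so $A_1,\dots,A_m,A_1',\dots,A_m'$ is the required sequence.
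\end{proof}

\subsection{Removing one class}
Put $\eps_0=1/(8\Delta h(d+1))$.

\begin{definition}
Let $\lambda\ge1$. A nonempty family $\cP$ of subsets of $\Sigma$ is \emph{$\lambda$-removable} if the following holds for every $0<\eps\le\eps_0$. Every $X\subseteq V(K)$ with $|X|\ge n\eps^{-\lambda}$ contains disjoint sets $A,B$ of size at least $\eps^\lambda|X|$ such that $d_S(A,B)\le\eps$ for some $S\in\cP$.
\end{definition}

Splitting $X$ into two nearly equal parts shows that $\{\emptyset\}$ is $1$-removable. The two parts of the next lemma are the cheap and the expensive removal from the outline.

\begin{lemma}\label{lem:step}
Let $\cP$ be $\lambda$-removable, and let $C_0=16(d+1)4^q$.
\begin{enumerate}
\item[(a)] For every color $i$, the family of all sets $S\cup\{(i,+)\}$ and $S\cup\{(i,-)\}$ with $S\in\cP$ is $C_0\lambda\lceil\log(d+1)\rceil$-removable.
\item[(b)] For every function $\tau\colon\cP\to\Sigma$, the family $\{S\cup\{\tau(S)\}:S\in\cP\}$ is $C_0\lambda\lceil\log h\rceil$-removable.
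\end{enumerate}
\end{lemma}
\begin{proof}
Let $s=\lceil\log(d+1)\rceil$ in case (a) and $s=\lceil\log h\rceil$ in case (b), and put $\mu=C_0\lambda s/2$. Fix $0<\eps\le\eps_0$ and a set $X$ with $|X|\ge n\eps^{-2\mu}$. Define
\[
\eta=\eps/2,\qquad \gamma=\frac{\eta^d}{2\Delta},\qquad \delta=\eps^{4d+4}.
\]
By the choice of $\eps_0$, we have $\gamma\ge\eps^{2d+1}\ge\eps^\mu$ and $2^{s+2}\eps\le1$.

Since $\cP$ is $\lambda$-removable, the hypothesis of Lemma \ref{lem:sequence} holds with $\alpha=\delta^\lambda$ and $N_0=n\delta^{-\lambda}\le n\eps^{-\mu}$. As $|\cP|\le4^q$, we have $\beta\ge\alpha^{2s4^q}=\eps^\mu$, and so $|X|\ge N_0/\beta$. We obtain $S\in\cP$ and disjoint sets $B_1,\dots,B_{2^s}\subseteq X$, each of size at least $\eps^\mu|X|\ge n\eps^{-\mu}\ge2n\eta^{-d}$, with $d_S(B_a,B_b)\le2^{s+1}\delta$ for $a<b$.

We now apply Lemma \ref{lem:greedy} with $W_v=B_{\chi(v)}$, for a suitable proper coloring $\chi\colon V(H)\to[2^s]$.
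\begin{itemize}
\item In case (a), we use the color $i$ and any proper coloring $\chi$ with at most $d+1$ colors.
\item In case (b), we use the color of $\tau(S)$. Let $g(v)\in[h]$ be the largest number of vertices on a directed path ending at $v$, so that $g$ increases along every edge. We take $\chi=g$ if $\tau(S)$ has sign $+$, and $\chi=h+1-g$ if it has sign $-$.
\end{itemize}
After possibly swapping the two sets given by the lemma, we have $A\subseteq B_a$ and $B\subseteq B_b$ with $a<b$, $|A|\ge\gamma|B_a|$ and $|B|\ge\gamma|B_b|$, and a class $\kappa$ with $d_{\{\kappa\}}(A,B)\le\eta$. In case (a), $\kappa$ is $(i,+)$ or $(i,-)$. In case (b), the choice of $\chi$ ensures that $\kappa=\tau(S)$. Both sets have size at least $\gamma\eps^\mu|X|\ge\eps^{2\mu}|X|$, and
\[
d_{S\cup\{\kappa\}}(A,B)\le\frac{2^{s+1}\delta}{\gamma^2}+\eta\le2^{s+1}\eps^2+\frac\eps2\le\eps. \qedhere
\]
\end{proof}

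\subsection{Proof of Theorem \ref{thm:height}}
\begin{proof}[Proof of Theorem \ref{thm:height}]
Start from $\{\emptyset\}$ and apply Lemma \ref{lem:step}(a) once for each color. This shows that the family of all sets containing exactly one class of each color is $O_{q,d}(1)$-removable.

Suppose first that $K$ is a tournament. Apply Lemma \ref{lem:step}(b) $q$ times, always choosing $\tau(S)\notin S$. We find that $\{\Sigma\}$ is $\lambda$-removable for some $\lambda=O_{q,d}((\log h)^q)$. But $d_\Sigma(A,B)=1$ for all disjoint nonempty $A$ and $B$. Taking $X=V(K)$ and $\eps=\eps_0$, we conclude that $|V(K)|<n\eps_0^{-\lambda}$.

Now suppose that $K$ is a complete digraph. Each set in our family has at least $\lceil q/2\rceil$ classes of the same sign. Apply Lemma \ref{lem:step}(b) $\lfloor q/2\rfloor$ times. Each time, pick a sign that is most frequent in $S$, and let $\tau(S)$ be a class of that sign not in $S$ (or any class, if there is none). We reach a $\lambda$-removable family with $\lambda=O_{q,d}((\log h)^{\lfloor q/2\rfloor})$ in which every set $S$ contains all $q$ classes of one sign. For such $S$ we always have $d_S(A,B)\ge1$, so again $|V(K)|<n\eps_0^{-\lambda}$.

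Since $\Delta h\ge2$, we have $\eps_0^{-1}\le(\Delta h)^{O_d(1)}$, and both bounds follow.
\end{proof}

\section{Lower bound for degenerate digraphs}\label{sec:lower}
\subsection{Proof outline}
The host tournament is a lexicographic power $R^L$, where $R$ has no large transitive subtournament. The direction of an edge is decided by the first letter at which its endpoints differ. Its color is decided gradually. We cut the words into subwords at $q-1$ further scales, each about $\log n/\log\log n$ times longer than the last, and at each scale the first differing subwords rule out one random color.

Our guest digraph has $m$ branch vertices. In a monochromatic copy, any two prefixes of equal length that are each shared by two branch vertices must be joined by an edge of the copy. At each scale, this allows a prefix to have only polylogarithmically many such continuations. Summing over the scales bounds $m$.

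Lexicographic powers were used for related lower bounds in \cite{CFLS,FHW}, and the guest digraph and the case $q=1$ are those of \cite{BMSW1}. Li's bound \cite{Li} is the ordered counterpart of the result in this section, and we do not claim that coloring at several scales is a new idea. The point here is that the orientation supplies one more scale, below all those used for the colors.

\subsection{The guest digraph and the host tournament}
The digraph $G_m$ has \emph{branch vertices} $1,\dots,m$. For each triple $a<b<c$, it has one more vertex $u_{abc}$, with the edges $a\to u_{abc}$, $u_{abc}\to b$ and $u_{abc}\to c$. Listing the branch vertices first shows that $G_m$ is $3$-degenerate. Listing each $u_{abc}$ between $a$ and $a+1$ shows that it is acyclic.

Fix $q\ge1$, let $\ell$ be a sufficiently large integer, and put
\[
r=2^\ell,\qquad t=\ell^{q+1},\qquad p=\left\lfloor\frac{\ell}{q\log t}\right\rfloor .
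\]
Since $r^t2^{-\binom t2}<1$, there is a tournament $R$ on $[r]$ with no $TT_t$. For $0\le j\le q$, let $\Omega_j$ be the set of words of length $p^j$ over $[r]$. If $j\le j'$, a word in $\Omega_{j'}$ is a concatenation of words from $\Omega_j$, which we call its \emph{$j$-blocks}. Let $T=R^{p^q}$, so that $V(T)=\Omega_q$.

\begin{lemma}\label{lem:lists}
For each $0\le j\le q-1$, one can assign to every pair of distinct words $\omega,\omega'\in\Omega_j$ a list $\Lambda_j(\omega,\omega')\subseteq[q]$ of size $q-j$ so that the following hold for $1\le j\le q-1$.
\begin{enumerate}
\item If $\nu,\nu'$ are the first $(j-1)$-blocks at which $\omega,\omega'\in\Omega_j$ differ, then $\Lambda_j(\omega,\omega')\subseteq\Lambda_{j-1}(\nu,\nu')$.
\item There are no $t$ words in $\Omega_j$ such that some color lies in the lists of all their pairs.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda_0$ always be $[q]$. Given $\Lambda_{j-1}$, obtain $\Lambda_j(\omega,\omega')$ by deleting a uniformly random color from $\Lambda_{j-1}(\nu,\nu')$, independently for all unordered pairs $\{\omega,\omega'\}$. A fixed color lies in a given new list with probability at most $1-1/q$. Also $|\Omega_j|=2^{\ell p^j}\le e^{\ell^q}$. So the second property fails with probability at most
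\[
q\exp\left(t\ell^q-\frac{t(t-1)}{2q}\right),
\]
which is less than $1$ for large $\ell$.
\end{proof}

Give the edge between $x,y\in V(T)$ the unique color in $\Lambda_{q-1}(\omega,\omega')$, where $\omega,\omega'$ are the first $(q-1)$-blocks at which $x$ and $y$ differ. By the first property, for every $j\le q-1$ this color lies in the list of the first $j$-blocks at which $x$ and $y$ differ.

\begin{lemma}\label{lem:nocopy}
If $T$ contains a monochromatic copy of $G_m$, then $m\le4^\ell$.
\end{lemma}
\begin{proof}
Let $\phi$ be an embedding of $G_m$ in color $i$. A \emph{cell} is the set of all vertices of $T$ with a given prefix. Call a cell \emph{occupied} if it contains the image of a branch vertex, and \emph{heavy} if it contains at least two such images. The \emph{index} of an occupied cell is the least branch vertex mapped into it.

We first claim that if $P$ and $Q$ are disjoint heavy cells with indices $a<b$, then some edge of color $i$ goes from $P$ to $Q$. Let $a'>a$ be another branch vertex mapped into $P$, and let $u$ be the vertex of $G_m$ belonging to the triple $\{a,a',b\}$. Then $\phi(a)\to\phi(u)\to\phi(a')$. All edges between a cell and a fixed vertex outside it have the same direction, so $\phi(u)\in P$. Thus $\phi(u)\to\phi(b)$ is the required edge.

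If the prefix of a cell has length less than $p^q$ and divisible by $p^j$, we call it a \emph{$j$-cell}. Its \emph{$j$-children} are the cells obtained by extending the prefix by a word from $\Omega_j$. For $0\le j\le q-1$,
\begin{equation}\label{eq:heavy}
\text{every $j$-cell has fewer than $t$ heavy $j$-children.}
\end{equation}
Indeed, for $j=0$ the claim shows that the corresponding letters, ordered by index, form a transitive subtournament of $R$. For $j\ge1$ it shows that $i$ lies in the lists of all pairs of the corresponding words, and we use Lemma \ref{lem:lists}.

We now prove by induction on $0\le j\le q$ that every $j$-cell has at most $n_j=rt^{jp}$ occupied $j$-children. This is clear for $j=0$. Let $j\ge1$ and let $P$ be a $j$-cell. Its $j$-children are reached by passing to $(j-1)$-children $p$ times. The parent of a heavy cell is heavy, so by \eqref{eq:heavy} there are at most $t^k$ heavy cells after $k$ of these steps. For $k<p$, each of them has at most $n_{j-1}$ occupied $(j-1)$-children, while every other occupied cell has exactly one. Hence the number of occupied $j$-children of $P$ is at most
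\[
1+(n_{j-1}-1)(1+t+\dots+t^{p-1})\le n_{j-1}t^p=n_j .
\]

The $q$-children of the cell $V(T)$ are single vertices. Therefore $m\le rt^{qp}\le4^\ell$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:directed}}
\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:directed}]
The upper bounds follow from Theorem \ref{thm:height}, since $\Delta,h\le n$ and digraphs of height $1$ have no edges.

For the lower bounds, let $\ell=\lfloor(\log n)/7\rfloor$ and $m=4^\ell+1$. Let $H$ be the disjoint union of $G_m$, a copy of $G_m$ with all edges reversed, and enough isolated vertices to give $n$ vertices in total. This is possible because $2\bigl(m+\binom m3\bigr)\le2^{7\ell}$ for large $\ell$. The digraph $H$ is acyclic and $3$-degenerate. By Lemma \ref{lem:nocopy},
\[
\log\ro_q(H)\ge\log|V(T)|=\ell p^q=\Omega_q\left(\frac{(\log n)^{q+1}}{(\log\log n)^q}\right).
\]

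For the directed Ramsey number, carry out the construction of $T$ with $k=\lfloor q/2\rfloor$ colors. For each edge $x\to y$ of color $i$, add the edge $y\to x$ with color $k+i$. This colors a complete digraph with at most $q$ colors. A copy of $H$ in a color $i\le k$ contains a monochromatic $G_m$ in $T$. So does a copy in color $k+i$, after its edges are reversed. Hence $\rd_q(H)>|V(T)|$, which gives the required bound.
\end{proof}

\section{Lower bound for digraphs of bounded degree}\label{sec:degree}
\subsection{Proof outline}
As in \cite{FHW}, the host is a lexicographic power of a fixed tournament $R$. We change both $R$ and the guest.

Suppose that $R$ has $r$ vertices and no $TT_t$, and that some acyclic digraph of small degree has no homomorphism to $R$. We build digraphs $H_j$ of only slightly larger degree and of order $O(t^j)$, such that in any copy of $H_j$ in $R^j$, an entire copy of $H_{j-1}$ must have the same first letter. This gives the exponent $\log r/\log t$. Related recursive constructions, for digraphs of bounded out-degree, appear in \cite{G}.

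A uniformly random $R$ would give an exponent of order $\Delta/\log\Delta$. To remove the logarithm, we take $R$ to be a transitive tournament in which a small proportion of the edges are reversed at random.

\subsection{The base tournament}
\begin{lemma}\label{lem:base}
For every sufficiently large $s$, there is a tournament $R$ on $r=\lfloor s^{s/4}\rfloor$ vertices with no $TT_{s^3}$, and an acyclic digraph $D$ of maximum degree $6s-4$ with no homomorphism to $R$.
\end{lemma}
\begin{proof}
Orient each pair in $[r]$ from the larger to the smaller element with probability $1/s$, and the other way otherwise, independently. With $t=s^3$, the expected number of copies of $TT_t$ is at most
\[
r^t(1-1/s)^{\binom t2}\le\exp\left(t\Bigl(\frac{s\ln s}4-\frac{t-1}{2s}\Bigr)\right)<\frac12 .
\]
Call a pair of $s$-element sets $U,U'$ \emph{reversed} if $\max U<\min U'$ and all edges between them go from $U'$ to $U$. The expected number of reversed pairs is at most $r^{2s}s^{-s^2}<1/2$. Fix an outcome $R$ with no $TT_t$ and no reversed pair.

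Let $D$ have $r+1$ layers, each a copy of $TT_{2s-1}$, with all edges from each layer to the next. Its maximum degree is $6s-4$. A homomorphism from $D$ to $R$ is injective on the union of any two consecutive layers. Let $z_a\in[r]$ be the median of the image of the $a$th layer. If $z_{a+1}<z_a$, then the $s$ smallest images of layer $a+1$ and the $s$ largest images of layer $a$ form a reversed pair. Hence $z_1<\dots<z_{r+1}$, which is impossible.
\end{proof}

\subsection{The recursive construction}
A pair of vertices $(y,y')$ \emph{encloses} a vertex $z$ if $y\to z\to y'$. A set of vertices is \emph{closed} if it contains every vertex enclosed by a pair of its elements. A \emph{weak homomorphism} to a tournament is a map that sends each edge either to an edge or to a single vertex. Since a tournament has no cycles of length two, every fiber of a weak homomorphism is closed.

A \emph{ladder} of length $p$ is the digraph on disjoint pairs $(w_1,w_1'),\dots,(w_p,w_p')$, called \emph{rungs}, in which each rung encloses both vertices of the next. It has maximum degree at most $4$, and all its edges go forward in the order $w_1,\dots,w_p,w_p',\dots,w_1'$. A closed set that contains a rung contains all later rungs.

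\begin{lemma}\label{lem:gadget}
Let $R$ be a tournament with no $TT_t$, where $t\ge3$. Suppose that some acyclic digraph $D$ of maximum degree at most $\Delta_0$, where $\Delta_0\ge2$, has no homomorphism to $R$. Then there is a digraph $F$, with a pair of \emph{terminals} and $t-1$ further pairs called \emph{slots}, all disjoint, such that the following hold.
\begin{enumerate}
\item $F$ has a topological order that begins and ends with the terminals, and in which the two vertices of each slot are consecutive.
\item The only closed set containing both terminals is $V(F)$.
\item Every weak homomorphism from $F$ to $R$ is constant on some slot.
\item The maximum degree is at most $3\Delta_0+2$, the terminals have degree $3$, and the vertices of the slots have degree $4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e$ be the number of edges of $D$. For each edge $y\to y'$ of $D$, add a ladder of length $(t+1)e$ and let $(y,y')$ enclose both vertices of its first rung. Call these ladders \emph{ports}, and call the resulting digraph $A$. It is acyclic, as each port can be inserted between $y$ and $y'$ in a topological order. A weak homomorphism from $A$ to $R$ must send some edge of $D$ to a single vertex, so it is constant on the port of that edge.

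Take disjoint copies $A_1,\dots,A_t$ of $A$ and extend them in three steps.
\begin{enumerate}
\item[(i)] For all $a<b$, add one edge from each port of $A_a$ to each port of $A_b$.
\item[(ii)] For each $a<t$, add a ladder $M_a$ of length $e^2+1$. Its last rung is the $a$th slot. Its other rungs correspond to the pairs $(W,W')$, where $W$ is a port of $A_a$ and $W'$ is a port of $A_{a+1}$. For each such pair, choose $y\in W$ and $y'\in W'$, and let $(y,y')$ enclose both vertices of the corresponding rung.
\item[(iii)] Add a ladder $Z$ with one rung for each vertex created so far, and let each rung enclose its vertex. The first rung of $Z$ is the pair of terminals.
\end{enumerate}
Each port is used at most $(t-1)e+2e$ times in (i) and (ii), so we can use a different vertex of it each time.

For the first property, list $A_1,M_1,A_2,\dots,M_{t-1},A_t$ in this order, preceded by the first half of $Z$ and followed by its second half. The second property is immediate from (iii). For the fourth, the vertices in the copies of $D$ have degree at most $3\Delta_0+2$, and all other vertices have degree at most $8$. A terminal has two neighbors in $Z$ and one outside. A slot vertex has two neighbors in its ladder $M_a$ and two in $Z$.

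For the third property, let $\pi$ be a weak homomorphism. In each $A_a$, choose a port on which $\pi$ is constant, with value $z_a$. By (i), for $a<b$ we have $z_a=z_b$ or $z_a\to z_b$. Suppose that $z_a\ne z_{a+1}$ for all $a$. Then the $z_a$ are all distinct, since $z_a=z_b$ with $b>a+1$ would give $z_a\to z_{a+1}\to z_a$. They therefore form a $TT_t$, a contradiction. So $z_a=z_{a+1}$ for some $a$. The fiber of this value is closed, so by (ii) it contains a rung of $M_a$, and hence also the $a$th slot.
\end{proof}

\begin{lemma}\label{lem:recursion}
In the setting of Lemma \ref{lem:gadget}, for every $j\ge0$ there is an acyclic digraph $H_j$ with at most $|V(F)|t^j$ vertices and maximum degree at most $3\Delta_0+2$ that is not contained in $R^j$.
\end{lemma}
\begin{proof}
Let $H_0$ consist of two isolated terminals. To form $H_j$, take $F$ and glue a new copy of $H_{j-1}$ onto each slot, identifying its first and second terminals with the earlier and later vertex of the slot. The terminals of $H_j$ are those of $F$.

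By induction, $H_j$ has a topological order that begins and ends with its terminals, and the only closed set containing both terminals is $V(H_j)$. The glued vertices have degree at most $7$, so the degree bound is preserved. The bound on the order follows from $|V(H_j)|\le|V(F)|+(t-1)|V(H_{j-1})|$.

The tournament $R^0$ has a single vertex, so it does not contain $H_0$. Suppose that $H_j$ embeds in $R^j$ for some $j\ge1$. Taking the first letter of each image gives a weak homomorphism to $R$, which is constant on some slot of $F$. Fibers are closed, so it is constant on the whole copy of $H_{j-1}$ glued to that slot. The words with a given first letter span a copy of $R^{j-1}$, so $H_{j-1}$ embeds in $R^{j-1}$. The lemma follows by induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:degree}}
\begin{proof}[Proof of Theorem \ref{thm:degree}]
Let $s=\lfloor\Delta/18\rfloor$ and $t=s^3$, and take $R$, $r$ and $D$ from Lemma \ref{lem:base}. Apply Lemmas \ref{lem:gadget} and \ref{lem:recursion} with $\Delta_0=6s-4$, noting that $3\Delta_0+2\le\Delta$. Let $j$ be the largest integer with $|V(F)|t^j\le n$, and add isolated vertices to $H_j$ to obtain an $n$-vertex digraph $H$. Then
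\[
\ro_1(H)>r^j\ge\left(\frac{n}{t|V(F)|}\right)^{\log r/\log t}.
\]
As $\Delta\to\infty$, we have $\log r/\log t=(1+o(1))\Delta/216$. Since $t$ and $F$ depend only on $\Delta$, the right-hand side is at least $n^{\Delta/250}$ once $\Delta$ is large and $n$ is large in terms of $\Delta$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
The two bounds in Theorem \ref{thm:main} differ by a factor of $(\log\log n)^q$, and we do not know which is closer to the truth, even for $q=1$. The case $d=2$ is also left open. The proof of Lemma \ref{lem:nocopy} uses two edges at $u$ to confine it to a cell and a third to reach another cell, so it has no obvious $2$-degenerate version.

The most natural remaining problem is whether bounding the maximum degree lowers the exponent by one.

\begin{question}\label{q}
Does every $n$-vertex acyclic digraph $H$ of maximum degree at most $\Delta$ satisfy $\log\ro_q(H)\le(\log n)^{q+o(1)}$, for all fixed $q\ge2$ and $\Delta$?
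\end{question}

In the language of Section \ref{sec:upper}, this asks for one of the $q$ expensive removals to be made almost free. Lemma \ref{lem:recursion} shows that already for one color, such a saving implies a statement of Erd\H{o}s--Hajnal type. Suppose that $\ro_1(H)\le|V(H)|^C$ for all acyclic $H$ of maximum degree at most $3\Delta+2$, where $\Delta\ge2$. Letting $j\to\infty$ in the lemma, we see that every $r$-vertex tournament either admits a homomorphism from every acyclic digraph of maximum degree at most $\Delta$, or has a transitive subtournament on at least $r^{1/C}-1$ vertices. We expect that Question \ref{q} requires a multicolor version of this statement.

\begin{thebibliography}{99}
\bibitem{A} P. Aboulker, F. Havet, W. Lochet, R. Lopes, L. Picasarri-Arrieta and C. Rambaud, Blow-ups and extensions of trees in tournaments, arXiv:2410.23566.
\bibitem{BG} M. Balko and K. Grinerov\'a, A general upper bound on multicolor ordered Ramsey numbers, arXiv:2609.28075.
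\bibitem{Ber} J.-C. Bermond, Some Ramsey numbers for directed graphs, \emph{Discrete Math.} 9 (1974), 313--321.
\bibitem{BMSW1} D. Brada\v{c}, P. Morawski, B. Sudakov and Y. Wigderson, Ordered Ramsey numbers of graphs with $m$ edges, arXiv:2412.17599.
\bibitem{BMSW2} D. Brada\v{c}, P. Morawski, B. Sudakov and Y. Wigderson, Ramsey numbers of digraphs with local edge structure, arXiv:2509.05055.
\bibitem{BLS} M. Buci\'c, S. Letzter and B. Sudakov, Directed Ramsey number for trees, \emph{J. Combin. Theory Ser. B} 137 (2019), 145--177.
\bibitem{BE} S. A. Burr and P. Erd\H{o}s, On the magnitude of generalized Ramsey numbers for graphs, in \emph{Infinite and Finite Sets, Vol.~I}, North-Holland, 1975, 215--240.
\bibitem{CL} W. Chen and Q. Lin, Ramsey numbers of degenerate graphs: a single-exponential bound, arXiv:2612.04043.
\bibitem{CRST} V. Chv\'atal, V. R\"odl, E. Szemer\'edi and W. T. Trotter, The Ramsey number of a graph with bounded maximum degree, \emph{J. Combin. Theory Ser. B} 34 (1983), 239--243.
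\bibitem{CFLS} D. Conlon, J. Fox, C. Lee and B. Sudakov, Ordered Ramsey numbers, \emph{J. Combin. Theory Ser. B} 122 (2017), 353--383.
\bibitem{DS} N. Dragani\'c and B. Sudakov, Ramsey numbers of sparse graphs: the power of many cliques, arXiv:2612.02430.
\bibitem{EH} P. Erd\H{o}s and A. Hajnal, Ramsey-type theorems, \emph{Discrete Appl. Math.} 25 (1989), 37--52.
\bibitem{FHW} J. Fox, X. He and Y. Wigderson, Ramsey numbers of sparse digraphs, \emph{Israel J. Math.} 263 (2024), 1--48.
\bibitem{GRR} R. L. Graham, V. R\"odl and A. Ruci\'nski, On graphs with linear Ramsey numbers, \emph{J. Graph Theory} 35 (2000), 176--192.
\bibitem{G} A. Grzesik, J. Jaworska, B. Kielak, A. Novik and T. \'Slusarczyk, Tur\'an problems for oriented graphs, \emph{Ann. Comb.} (2024).
\bibitem{Lee} C. Lee, Ramsey numbers of degenerate graphs, \emph{Ann. of Math.} 185 (2017), 791--829.
\bibitem{Li} X. Li, Multicolor Ramsey numbers of ordered matchings, arXiv:2609.08157.
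\end{thebibliography}

\end{document}
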